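\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\La}{\Lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wh}[1]{\widehat{#1}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[An energy proof for the fifth-order KdV equation]{An elementary energy proof of well-posedness for the fifth-order KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation
\[
\pt u+\px^5u+c_1\px u\,\px^2u+c_2u\,\px^3u=0,\qquad x,t\in\R,
\]
Guo--Kwak--Kwon and Kenig--Pilod obtained a priori bounds in $H^s(\R)$ for $s\ge\frac54$ and local well-posedness for $s\ge2$, by means of short time $X^{s,b}$ spaces. We give a short proof of both results from two modified energies, Young's inequality and Gronwall's inequality. It needs no space-time Fourier analysis, dispersive estimate or Littlewood--Paley decomposition, and it gives the a priori bounds for all $s\ge1$.
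\end{abstract}

\subjclass[2020]{35Q53}
\keywords{fifth-order KdV equation, local well-posedness, modified energy}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{eq:5kdv}
\begin{cases}
\pt u+\px^5u+c_1\px u\,\px^2u+c_2u\,\px^3u=0,\qquad x,t\in\R,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
where $u$ is real-valued and $c_1,c_2$ are arbitrary real constants. If $c_1=2c_2\neq0$ and a suitable multiple of $u^2\px u$ is added, one obtains the fifth-order flow of the KdV hierarchy. Using its integrability, Bringmann, Killip and Visan \cite{BKV} proved that this flow is globally well-posed in $H^{-1}(\R)$. For general coefficients, not even the $L^2$ norm is conserved.

Local well-posedness of \eqref{eq:5kdv} in $H^s(\R)$ is due to Ponce \cite{Ponce} for $s\ge4$ and to Kwon \cite{Kwon} for $s>\frac52$. Kwon also showed that the term $u\,\px^3u$ destroys the uniform continuity of the flow map, which rules out a contraction argument. Guo, Kwak and Kwon \cite{GKK} and, independently, Kenig and Pilod \cite{KP} reached $s\ge2$, with a priori bounds for $s\ge\frac54$. Both proofs rest on the short time $X^{s,b}$ spaces of Ionescu, Kenig and Tataru \cite{IKT}, and require linear, bilinear and energy estimates in these spaces for each type of dyadic interaction. As far as we know, they are the only proofs available on the line. Our aim is to obtain the same result from estimates at a fixed time.

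\begin{theorem}\label{thm:main}
Given $s\geq1$ and $R>0$, put $B_R=\{f\in H^\infty:\norm{f}_{H^s}\le R\}$.

(a) There is $T=T(R)\in(0,1]$ such that, for each $u_0\in B_R$, problem \eqref{eq:5kdv} has exactly one solution $u=S_T^\infty(u_0)$ in $C([-T,T];H^\infty)$. It satisfies
\begin{equation}\label{eq:apriori}
\sup_{|t|\le T}\norm{u(t)}_{H^\sigma}\le C(\sigma,\norm{u_0}_{H^1})\norm{u_0}_{H^\sigma}\qquad\text{for every }\sigma\ge1,
\end{equation}
where $C$ is nondecreasing in its second argument.

(b) If $s\ge2$, then $S_T^\infty$ has a unique continuous extension
\[
S_T:\{f\in H^s:\norm{f}_{H^s}\le R\}\to C([-T,T];H^s).
\]
\end{theorem}

This is \cite[Theorem 1.1]{GKK}, with $\frac54$ replaced by $1$ in part (a).

For (a), we add a cubic and a quartic correction to $\norm{u}_{H^\sigma}^2$. Each is obtained by dividing the previous error symbol by a resonance function. The cubic error is explicitly divisible. The quartic error never has to be computed: it is odd and symmetric, so it vanishes on the resonant set, and the mean value theorem controls the quotient. After these two steps no error term loses a derivative.

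For (b), we estimate the difference $w$ of two solutions in $L^2$. The natural cubic correction is singular when a frequency of $w$ tends to zero, but it has a bounded symbol when written in terms of a primitive $W$ of $w$. Since the equation is in divergence form, $W$ satisfies an equation of its own, and an $H^1$ estimate for $W$ closes as soon as the two solutions are bounded in $H^2$.

The general tools are not new. Cubic corrections for \eqref{eq:5kdv} were introduced in \cite{Kwon} and localized in frequency in \cite{KP}. Kenig and Pilod \cite{KP2} used corrections of higher degree for the KdV hierarchy at high regularity. The calculus of the forms $\La_n$ below, and the use of symmetrized symbols that are divisible by the resonance function, come from the work of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT} on KdV. On the torus, Kato and Tsugawa \cite{KT} proved well-posedness for $s\geq 1$ by three normal form reductions of the equation; see McConnell \cite{Mc} for lower regularity. The vanishing of our quartic error is the counterpart of their cancellation properties. Low frequency weights on differences of solutions appear in \cite{IKT,MV}. The final limiting argument is that of Bona and Smith \cite{BS}, with high frequencies controlled by weighted norms in the spirit of \cite{KoTz,KV}. What we add is the observation that, arranged as above, these tools suffice for Theorem \ref{thm:main}.

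Section \ref{sec:notation} sets up the weights and the multilinear forms. The corrections are constructed in Section \ref{sec:mult}, the two energy estimates are proved in Section \ref{sec:energy}, and the theorem is deduced in Section \ref{sec:proof}. As in \cite{GKK}, we take the existence of smooth solutions from \cite{Ponce}. The appendix shows how to recover that fact from our estimates as well.

\section{Notations and Definitions}\label{sec:notation}

Functions of $x$ are real-valued. Constants implicit in $\lesssim$ may depend on $c_1,c_2$ and the Sobolev index, but never on the parameters $K,L,N$ below. For $\xi\in\R^n$, $|\xi|$ is the Euclidean norm and $\jb\xi=(1+|\xi|^2)^{1/2}$. We set $\wh f(\xi)=\frac1{2\pi}\int e^{-ix\xi}f\,dx$, so that $\wh{fg}=\wh f*\wh g$. The sharp Fourier projection to $[-N,N]$ is $P_{\le N}$, and $P_{>N}=1-P_{\le N}$. We abbreviate $\norm{u}_{L^\infty_TY}=\sup_{|t|\le T}\norm{u(t)}_Y$.

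With $\alpha=c_2/2$ and $\beta=(c_1-3c_2)/2$, equation \eqref{eq:5kdv} reads
\begin{equation}\label{eq:div}
\pt u+\px^5u+\px Q(u,u)=0,\qquad Q(f,g)=\alpha\,\px^2(fg)+\beta f_xg_x .
\end{equation}
On the Fourier side,
\begin{equation}\label{eq:fourier}
\begin{gathered}
\pt\wh u(\xi)=-i\xi^5\wh u(\xi)+i\int q(\eta,\xi-\eta)\,\wh u(\eta)\wh u(\xi-\eta)\,d\eta,\\
q(a,b)=(a+b)\big(\alpha(a+b)^2+\beta ab\big).
\end{gathered}
\end{equation}

For $\sigma\ge1$ and $K\ge1$ we use the weight and the norm
\[
m(\xi)=m_{\sigma,K}(\xi)=\jb\xi^{2\sigma}\,\frac{1+|\xi|^2}{K^2+|\xi|^2},\qquad
\norm{f}_m^2=2\pi\int_\R m|\wh f|^2\,d\xi .
\]
The same formula defines $m(\xi)$ for a vector $\xi$. The choice $K=1$ gives the $H^\sigma$ norm, and large $K$ will measure high frequency tails. We need three properties, all uniform in $K$:
\begin{equation}\label{eq:m}
\begin{gathered}
\jb\xi^{-2}m(\xi)\text{ is nondecreasing in }|\xi|,\qquad m(2\xi)\lesssim m(\xi),\\
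|m^{(j)}(\eta)|\lesssim\jb\eta^{-j}m(\eta)\qquad(\eta\in\R,\ j\le3).
\end{gathered}
\end{equation}
The first holds because $\sigma,K\ge1$. The last follows from the Leibniz rule and the bound $|\partial_\eta^j(K^2+\eta^2)^{-1}|\lesssim\jb\eta^{-j}(K^2+\eta^2)^{-1}$.

For $2\le n\le5$ let $\Gamma_n=\{\xi\in\R^n:\xi_1+\dots+\xi_n=0\}$. A \emph{multiplier} is a measurable function $M$ on $\Gamma_n$ of at most polynomial growth. It is \emph{symmetric} if it is invariant under permutations of the $\xi_j$, and its gradient is always taken along $\Gamma_n$. Put
\[
\La_n(M;f_1,\dots,f_n)=2\pi\int_{\Gamma_n}M(\xi)\prod_{j=1}^n\wh{f_j}(\xi_j)\,d\xi_1\cdots d\xi_{n-1},
\]
and $\La_n(M)=\La_n(M;u,\dots,u)$. Thus $\La_n(1;f_1,\dots,f_n)=\int f_1\cdots f_n\,dx$. These forms are real when $M$ is real and even, that is, $M(-\xi)=M(\xi)$.

\begin{lemma}\label{lem:young}
(a) If $|M|\le1$ and $i\ne j$, then
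\[
|\La_n(M;f_1,\dots,f_n)|\lesssim\norm{f_i}_{L^2}\norm{f_j}_{L^2}\prod_{k\ne i,j}\norm{f_k}_{H^1}.
\]

(b) If $|M|\le m$ on $\Gamma_n$, then $|\La_n(M)|\lesssim\norm{u}_m^2\norm{u}_{H^1}^{n-2}$.
\end{lemma}

\begin{proof}
Part (a) is Young's inequality together with $\norm{\wh f}_{L^1}\lesssim\norm{f}_{H^1}$. On $\Gamma_n$ the two largest of the $|\xi_j|$ are comparable to $|\xi|$. Hence $m(\xi)\lesssim\sum_{i<j}m(\xi_i)^{1/2}m(\xi_j)^{1/2}$ by \eqref{eq:m}, and (b) follows from (a).
\end{proof}

Let $u$ be a solution that is continuous in time with values in $H^\infty$, and let $M$ be a symmetric multiplier on $\Gamma_n$. Inserting \eqref{eq:fourier} and symmetrizing gives
\begin{equation}\label{eq:ddt}
\frac d{dt}\La_n(M)=-i\La_n(\Omega_nM)+i\La_{n+1}(XM),
\end{equation}
with all integrals absolutely convergent. Here $\Omega_n=\xi_1^5+\dots+\xi_n^5$ is the resonance function, and $XM$ is the symmetric multiplier
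\begin{equation}\label{eq:X}
XM(\xi)=\frac2{n+1}\sum_{i<j}M(\xi^{ij})\,q(\xi_i,\xi_j),\qquad\xi\in\Gamma_{n+1},
\end{equation}
where $\xi^{ij}\in\Gamma_n$ is obtained from $\xi$ by replacing the two entries $\xi_i,\xi_j$ by their sum.

On $\Gamma_4$ we use the coordinates $d=(\xi_2+\xi_3,\ \xi_1+\xi_3,\ \xi_1+\xi_2)$. One checks that $|d|=|\xi|$, so $\xi\mapsto d$ is an isometry of $\Gamma_4$ onto $\R^3$. The numbers $|d_1|,|d_2|,|d_3|$, arranged in order as $d_{min}\le d_{med}\le d_{max}$, are symmetric functions of $\xi$. Finally, we recall the standard factorizations
\begin{equation}\label{eq:res}
\Omega_2=0,\qquad\Omega_3=\tfrac52\,\xi_1\xi_2\xi_3|\xi|^2,\qquad\Omega_4=-\tfrac52\,d_1d_2d_3|\xi|^2 .
\end{equation}

\section{Multiplier estimates}\label{sec:mult}

We first record that $X$ costs at most three derivatives.

\begin{lemma}\label{lem:X}
Let $M$ be a symmetric multiplier on $\Gamma_3$ or $\Gamma_4$.

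(a) If $|M|\lesssim\jb\xi^{-3}m$, then $|XM|\lesssim m$.

(b) If $M$ is $C^1$ and $|M|+\jb\xi|\nabla M|\lesssim\jb\xi^{-2}m$, then $|\nabla XM|\lesssim m$.
\end{lemma}

\begin{proof}
Consider one term of \eqref{eq:X} and put $\zeta=\xi^{ij}$. We have
\[
|\zeta|\le2|\xi|,\qquad|q(\xi_i,\xi_j)|\lesssim|\zeta||\xi|^2,\qquad|\nabla q(\xi_i,\xi_j)|\lesssim|\xi|^2 .
\]
So this term in case (a), and its gradient in case (b), is $O(|\xi|^2\jb\zeta^{-2}m(\zeta))$. By \eqref{eq:m}, this is $O(m(\xi))$.
\end{proof}

Let $M_2(\xi_1,\xi_2)=m(\xi_1)$ on $\Gamma_2$, so that $\La_2(M_2)=\norm{u}_m^2$. The next proposition provides the two corrections. The parameter $L$ serves only to make them small.

\begin{proposition}\label{prop:mult}
For each $L\ge1$ there are real, even, symmetric multipliers $M_3$ on $\Gamma_3$ and $M_4$ on $\Gamma_4$ such that
\begin{gather}
|M_3|\lesssim L^{-2}m,\qquad|M_4|\lesssim L^{-2}m,\label{eq:small}\\
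|XM_2-\Omega_3M_3|\lesssim L^3m,\qquad|XM_3-\Omega_4M_4|\lesssim Lm,\qquad|XM_4|\lesssim m.\label{eq:errors}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: the cubic correction.} Let $g(\eta)=\eta^3m(\eta)$. By \eqref{eq:X},
\[
XM_2=-\frac23\sum_{k=1}^3\big(\alpha g(\xi_k)+\beta\,\xi_1\xi_2\xi_3\,m(\xi_k)\big).
\]
In particular $|XM_2|\lesssim|\xi|^3m$. Since $g$ is odd,
\[
\sum_{k=1}^3g(\xi_k)=g(\xi_1)+g(\xi_2)-g(\xi_1+\xi_2)=-\xi_1\xi_2\int_{[0,1]^2}g''(\theta_1\xi_1+\theta_2\xi_2)\,d\theta .
\]
Thus the real, even, symmetric quotient $p=XM_2/(\xi_1\xi_2\xi_3)$ is given by
\[
p=\frac{2\alpha}{3\xi_3}\int_{[0,1]^2}g''(\theta_1\xi_1+\theta_2\xi_2)\,d\theta-\frac{2\beta}3\sum_{k=1}^3m(\xi_k).
\]
We use this formula on the open set $|\xi_3|>|\xi|/2$, whose images under permutations cover $\Gamma_3\setminus\{0\}$. It shows that $p$ extends smoothly to $\Gamma_3\setminus\{0\}$. By \eqref{eq:m}, for $|\eta|\le2|\xi|$ we have
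\[
|g''(\eta)|\lesssim\jb\xi m(\xi),\qquad|g'''(\eta)|\lesssim m(\xi),\qquad|m'(\eta)|\lesssim\jb\xi^{-1}m(\xi).
\]
Therefore $|p|+\jb\xi|\nabla p|\lesssim m$ for $|\xi|\ge1$.

Fix a smooth function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and set
\[
M_3=\chi(|\xi|/L)\,\frac{2p}{5|\xi|^2}.
\]
Then $M_3$ is smooth, vanishes for $|\xi|\le L$, and satisfies
\begin{equation}\label{eq:M3}
|M_3|+\jb\xi|\nabla M_3|\lesssim\jb\xi^{-2}m .
\end{equation}
By \eqref{eq:res}, $XM_2-\Omega_3M_3=(1-\chi(|\xi|/L))XM_2$, which vanishes for $|\xi|\ge2L$. This gives the first bound in \eqref{eq:small} and the first in \eqref{eq:errors}.

\emph{Step 2: the quartic correction.} The multiplier $XM_3$ is odd, because $M_3$ is even and $q$ is odd. If some $d_j$ vanishes, then $\xi$ is a permutation of a point $(a,-a,b,-b)$, and so $-\xi$ is a permutation of $\xi$. Being both odd and symmetric, $XM_3$ vanishes at such points. Also $|\nabla XM_3|\lesssim m$ by \eqref{eq:M3} and Lemma \ref{lem:X}(b). Now move the smallest coordinate $d_j$ to $0$, keeping the other two fixed. Along this segment $|\xi|=|d|$ does not increase, so the mean value theorem gives
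\begin{equation}\label{eq:key}
|XM_3(\xi)|\lesssim d_{min}\,m(\xi).
\end{equation}
Set
\[
M_4=\mathbf 1_{\{d_{min}\ge L\}}\,\frac{XM_3}{\Omega_4},
\]
which is real, even and symmetric. The second bound in \eqref{eq:errors} is immediate from \eqref{eq:key}. Where $M_4\ne0$ we have $d_{med}\ge1$ and $d_{max}\sim|\xi|\ge L$, so \eqref{eq:res} and \eqref{eq:key} yield
\[
|M_4|\lesssim\frac{m}{d_{med}\,d_{max}\,|\xi|^2}\lesssim\jb\xi^{-3}m .
\]
This proves the second bound in \eqref{eq:small} and, by Lemma \ref{lem:X}(a), the last bound in \eqref{eq:errors}.
\end{proof}

\section{Energy estimates}\label{sec:energy}

We treat a single solution first, and then the difference of two solutions.

\begin{proposition}\label{prop:energy}
Let $I$ be an interval containing $0$, and let $u\in C(I;H^\infty)$ solve \eqref{eq:5kdv} with $\norm{u(t)}_{H^1}\le A$ on $I$. Then, for $\sigma,K\ge1$ and $m=m_{\sigma,K}$,
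\[
\norm{u(t)}_m^2\le3e^{C_\sigma(A)|t|}\norm{u_0}_m^2,\qquad t\in I,
\]
where $C_\sigma(A)$ is nondecreasing in $A$ and independent of $K$.
\end{proposition}

\begin{proof}
Let $E=\La_2(M_2)+\La_3(M_3)+\La_4(M_4)$. By \eqref{eq:small} and Lemma \ref{lem:young}(b),
\[
\big|E-\norm{u}_m^2\big|\lesssim L^{-2}(A+A^2)\norm{u}_m^2 .
\]
Take for $L$ a large multiple of $1+A$, so that $\frac12\norm{u}_m^2\le E\le\frac32\norm{u}_m^2$. By \eqref{eq:ddt},
\[
\frac{dE}{dt}=i\La_3(XM_2-\Omega_3M_3)+i\La_4(XM_3-\Omega_4M_4)+i\La_5(XM_4).
\]
Hence \eqref{eq:errors} and Lemma \ref{lem:young}(b) give $|dE/dt|\lesssim(L^3A+LA^2+A^3)E$, and Gronwall's inequality concludes the proof.
\end{proof}

\begin{proposition}\label{prop:diff}
Let $T\in(0,1]$, and let $u,v\in C([-T,T];H^\infty)$ solve \eqref{eq:5kdv} with data $u_0,v_0$ and $\norm{u}_{L^\infty_TH^2}+\norm{v}_{L^\infty_TH^2}\le A$. Then
\[
\norm{u-v}_{L^\infty_TL^2}\le C(A)\Big(\norm{u_0-v_0}_{L^2}+\norm{u+v}_{L^\infty_TH^3}\norm{P_{\le1}(u_0-v_0)}_{L^2}\Big).
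\]
\end{proposition}

\begin{proof}
In this proof the implicit constants depend on $A$.

\emph{Step 1: the primitive.} Put $z=u+v$, $w=u-v$, $w_0=w(0)$ and $F=-Q(u,u)-Q(v,v)$. By \eqref{eq:div},
\[
\pt z+\px^5z=F_x,\qquad\pt w+\px^5w+\px Q(z,w)=0,\qquad\norm{z}_{H^2}+\norm{F}_{L^2}\lesssim1 .
\]
Let $\phi=P_{\le1}w_0$, and define $W\in C^1([-T,T];H^\infty)$ by
\[
W(t)=\px^{-1}P_{>1}w_0-\int_0^t\big(\px^4w+Q(z,w)\big)\,dt' .
\]
Then $h:=W_x=w-\phi$, and
\[
\pt W+\px^5W=f-G,\qquad\text{where}\quad G=Q(z,h),\quad f=-\px^4\phi-Q(z,\phi).
\]
Since $\wh\phi$ is supported in $[-1,1]$,
\begin{equation}\label{eq:data}
\norm{W(0)}_{H^1}\lesssim\norm{w_0}_{L^2},\qquad\norm{f}_{H^1}\lesssim(1+\norm{z}_{H^3})\norm{\phi}_{L^2}.
\end{equation}

\emph{Step 2: the modified energy.} We have $\frac d{dt}\norm{h}_{L^2}^2=2\int h_xG+2\int hf_x$. Integrating by parts, with the help of $2hh_{xxx}=(h^2)_{xxx}-3(h_x^2)_x$, we find
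\begin{align*}
2\int h_xG&=(3\alpha+2\beta)\int z_xh_x^2-\alpha\int z_{xxx}h^2\\
&=i\La_3\Big(\xi_1\xi_2\xi_3\big[(3\alpha+2\beta)\xi_2\xi_3-\alpha\xi_1^2\big];z,W,W\Big).
\end{align*}
On $\Gamma_3$ we have $\xi_2\xi_3=\xi_1^2-\frac12|\xi|^2$. So, by \eqref{eq:res}, the last expression equals $i\La_3(\Omega_3B;z,W,W)$ with the bounded multiplier
\[
B=-\frac{3\alpha+2\beta}5+\frac{4(\alpha+\beta)}5\,\frac{\xi_1^2}{|\xi|^2}.
\]
Define
\[
\mathcal E=\norm{h}_{L^2}^2+\lambda\norm{W}_{L^2}^2+\La_3(B;z,W,W).
\]
The last term is $O(\norm{W}_{L^2}^2)$ by Lemma \ref{lem:young}(a), so we can fix $\lambda=\lambda(A)$ such that $\mathcal E\sim\norm{W}_{H^1}^2$. When we differentiate this term, the linear flow contributes $-i\La_3(\Omega_3B;z,W,W)$, which cancels $2\int h_xG$. As $B$ is symmetric in $\xi_2,\xi_3$, what remains is
\begin{equation}\label{eq:dE}
\begin{split}
\frac{d\mathcal E}{dt}={}&2\int(hf_x+\lambda Wf)+2\La_3(B;z,f,W)+\La_3(B;F_x,W,W)\\
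&-2\lambda\int WG-2\La_3(B;z,G,W).
\end{split}
\end{equation}

\emph{Step 3: the error terms.} By Lemma \ref{lem:young}(a), the terms containing $f$ are $O(\norm{f}_{H^1}\norm{W}_{H^1})$. Using also $\xi_1=-\xi_2-\xi_3$, we get
\[
|\La_3(B;F_x,W,W)|=2|\La_3(B;F,h,W)|\lesssim\norm{F}_{L^2}\norm{h}_{L^2}\norm{W}_{H^1}\lesssim\mathcal E .
\]
The second line of \eqref{eq:dE} is a linear combination of
\[
\int WG,\qquad\int zWG,\qquad\La_3(\xi_1^2|\xi|^{-2};z,G,W).
\]
For the first two, let $\psi$ be $1$ or $z$. Integration by parts gives
\begin{align*}
\int\psi WG&=\int\big(\alpha z(\psi W)_{xx}-\beta(\psi z_xW)_x\big)h\\
&=\int\big[\alpha z\psi_{xx}-\beta(\psi z_x)_x\big]Wh+\int\big[2\alpha z\psi_x-\tfrac\alpha2(\psi z)_x-\beta\psi z_x\big]h^2 .
\end{align*}
Since $\norm{z}_{H^2}\lesssim1$, the first bracket is bounded in $L^2$ and the second in $L^\infty$. Hence both integrals are $O(\mathcal E)$. For the third quantity, write $G=\alpha(zh)_{xx}+\beta(z_xh)_x-\beta z_{xx}h$. The embedding $L^1\subset H^{-2}$ shows that $\norm{G}_{H^{-2}}\lesssim\norm{h}_{L^2}$. Since $\xi_1^2|\xi|^{-2}\le\jb{\xi_1}^2\jb{\xi_2}^{-2}$, Lemma \ref{lem:young}(a) yields
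\[
|\La_3(\xi_1^2|\xi|^{-2};z,G,W)|\lesssim\norm{z}_{H^2}\norm{G}_{H^{-2}}\norm{W}_{H^1}\lesssim\mathcal E .
\]
Altogether $|d\mathcal E/dt|\lesssim\mathcal E+\norm{f}_{H^1}^2$, and Gronwall's inequality gives
\[
\norm{W}_{L^\infty_TH^1}\lesssim\norm{W(0)}_{H^1}+\norm{f}_{L^\infty_TH^1}.
\]
The proposition follows from \eqref{eq:data} and $w=W_x+\phi$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We start from the classical existence result for smooth data, which is reproved in the appendix.

\begin{proposition}[Ponce \cite{Ponce}]\label{prop:smooth}
For every $A>0$ there is $\tau>0$ such that \eqref{eq:5kdv} has a solution in $C([-\tau,\tau];H^\infty)$ whenever $u_0\in H^\infty$ and $\norm{u_0}_{H^4}\le A$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Choose $T=T(R)\in(0,1]$ with $3e^{C_1(2R)T}<4$, where $C_1$ is the constant of Proposition \ref{prop:energy} for $\sigma=1$. Let $u$ be an $H^\infty$ solution with $u_0\in B_R$ on an interval $I\subset[-T,T]$ containing $0$. As long as $\norm{u(t)}_{H^1}\le2R$, Proposition \ref{prop:energy} with $\sigma=K=1$ gives
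\[
\norm{u(t)}_{H^1}^2\le3e^{C_1(2R)T}\norm{u_0}_{H^1}^2<4R^2 .
\]
By continuity this holds on all of $I$, and so $\norm{u(t)}_{H^1}\le2\norm{u_0}_{H^1}$ there. Applying Proposition \ref{prop:energy} again, with $A=2\norm{u_0}_{H^1}$, we obtain
\begin{equation}\label{eq:mbound}
\sup_{t\in I}\norm{u(t)}_{m_{\sigma,K}}\le C(\sigma,\norm{u_0}_{H^1})\norm{u_0}_{m_{\sigma,K}}\qquad\text{for all }\sigma,K\ge1 .
\end{equation}
In particular the $H^4$ norm is bounded independently of $I$, so finitely many applications of Proposition \ref{prop:smooth} produce a solution on $[-T,T]$. It is unique by Proposition \ref{prop:diff}, and \eqref{eq:apriori} is the case $K=1$ of \eqref{eq:mbound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $s\ge2$, write $S=S_T^\infty$, and allow the constants to depend on $s$ and $R$. By \eqref{eq:apriori}, all solutions with data in $B_R$ obey a common $H^2$ bound, so Proposition \ref{prop:diff} applies to any two of them.

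Let $u_0,v_0\in B_R$ and $N\ge1$. Then $P_{\le N}u_0\in B_R$, and $P_{\le1}(u_0-P_{\le N}u_0)=0$. Hence
\[
\norm{S(u_0)-S(P_{\le N}u_0)}_{L^\infty_TL^2}\lesssim\norm{P_{>N}u_0}_{L^2}\lesssim N^{-2}.
\]
Moreover $\norm{S(P_{\le N}u_0)}_{L^\infty_TH^3}\lesssim N$ by \eqref{eq:apriori}. The same two bounds hold for $v_0$. Applying Proposition \ref{prop:diff} to the two truncated data, we conclude that
\begin{equation}\label{eq:L2}
\norm{S(u_0)-S(v_0)}_{L^\infty_TL^2}\lesssim N^{-2}+N\norm{u_0-v_0}_{L^2}\qquad\text{for all }N\ge1 .
\end{equation}

Now let $u_{0,n}\in B_R$ converge to some $u_0$ in $H^s$, and put $u_n=S(u_{0,n})$. By \eqref{eq:L2}, $(u_n)$ is a Cauchy sequence in $C([-T,T];L^2)$. For $m=m_{s,K}$ we have $\norm{P_{>K}f}_{H^s}^2\le2\norm{f}_m^2\le2\norm{f}_{H^s}^2$. Splitting at frequency $K$ and using \eqref{eq:mbound}, we get
\[
\norm{u_n-u_{n'}}_{L^\infty_TH^s}\lesssim K^s\norm{u_n-u_{n'}}_{L^\infty_TL^2}+\norm{u_{0,n}}_m+\norm{u_{0,n'}}_m .
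\]
Therefore
\[
\limsup_{n,n'\to\infty}\norm{u_n-u_{n'}}_{L^\infty_TH^s}\lesssim\norm{u_0}_{m_{s,K}},
\]
and the right side tends to $0$ as $K\to\infty$ by dominated convergence.

Thus $S$ sends $H^s$-Cauchy sequences in $B_R$ to Cauchy sequences in the complete space $C([-T,T];H^s)$. A map with this property has a unique continuous extension to the closure of its domain, and the closure of $B_R$ is $\{f\in H^s:\norm{f}_{H^s}\le R\}$.
\end{proof}

\appendix

\section{Existence of smooth solutions}

The estimates above also give Proposition \ref{prop:smooth}, by parabolic regularization.

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By the symmetry $u(t,x)\mapsto u(-t,-x)$, it suffices to consider $t\ge0$. For $\varepsilon\in(0,1]$, add $\varepsilon\px^6u$ to the right side of \eqref{eq:div}. For $k\ge2$, the new linear semigroup maps $H^{k-3}$ to $H^k$ with norm $O(1+(\varepsilon t)^{-1/2})$, and
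\[
\norm{\px Q(f,g)}_{H^{k-3}}\lesssim\norm{f}_{H^2}\norm{g}_{H^k}+\norm{f}_{H^k}\norm{g}_{H^2}.
\]
The contraction principle therefore gives an $H^\infty$ solution $u^\varepsilon$ with data $u_0$, which continues as long as its $H^2$ norm is bounded.

In the proof of Proposition \ref{prop:energy}, the new term adds to $dE/dt$ the quantity
\[
-2\varepsilon\norm{\px^3u}_m^2-\varepsilon\sum_{n=3,4}\La_n\big((\xi_1^6+\dots+\xi_n^6)M_n\big).
\]
By \eqref{eq:small} and the proof of Lemma \ref{lem:young}(b), with $|\xi|^6m$ in place of $m$, the last sum is $O(L^{-2}(A+A^2)\norm{\px^3u}_m^2)$. So the added quantity is nonpositive when $L$ is a large enough multiple of $1+A$. Consequently Proposition \ref{prop:energy}, and with it \eqref{eq:mbound}, holds for $u^\varepsilon$ and $t\ge0$, uniformly in $\varepsilon$.

It follows that $u^\varepsilon$ exists on an interval $[0,\tau]$ that depends only on a bound for $\norm{u_0}_{H^1}$, and that $u^\varepsilon$ and $\pt u^\varepsilon$ are bounded there in every $H^k$, uniformly in $\varepsilon$. By the Arzel\`a--Ascoli theorem, along a sequence $\varepsilon\to0$ the functions $u^\varepsilon$ and all their $x$-derivatives converge locally uniformly. The limit solves \eqref{eq:5kdv} and, by weak lower semicontinuity of the norms, is Lipschitz in time with values in every $H^k$.
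\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} J. L. Bona and R. Smith, \emph{The initial-value problem for the Korteweg--de Vries equation}, Philos. Trans. Roy. Soc. London Ser. A \textbf{278} (1975), 555--601.

\bibitem{BKV} B. Bringmann, R. Killip and M. Visan, \emph{Global well-posedness for the fifth-order KdV equation in $H^{-1}(\R)$}, Ann. PDE \textbf{7} (2021); arXiv:1912.01536.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Sharp global well-posedness for KdV and modified KdV on $\R$ and $\mathbb T$}, J. Amer. Math. Soc. \textbf{16} (2003), 705--749.

\bibitem{GKK} Z. Guo, C. Kwak and S. Kwon, \emph{Rough solutions of the fifth-order KdV equations}, J. Funct. Anal. \textbf{265} (2013), 2791--2829.

\bibitem{IKT} A. D. Ionescu, C. E. Kenig and D. Tataru, \emph{Global well-posedness of the KP-I initial-value problem in the energy space}, Invent. Math. \textbf{173} (2008), 265--304.

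\bibitem{KT} T. Kato and K. Tsugawa, \emph{Cancellation properties and unconditional well-posedness for the fifth order KdV type equations with periodic boundary condition}, arXiv:2308.07190.

\bibitem{KP} C. E. Kenig and D. Pilod, \emph{Well-posedness for the fifth-order KdV equation in the energy space}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2551--2612.

\bibitem{KP2} C. E. Kenig and D. Pilod, \emph{Local well-posedness for the KdV hierarchy at high regularity}, Adv. Differential Equations \textbf{21} (2016); arXiv:1509.08977.

\bibitem{KV} R. Killip and M. Visan, \emph{KdV is well-posed in $H^{-1}$}, Ann. of Math. (2) \textbf{190} (2019), 249--305.

\bibitem{KoTz} H. Koch and N. Tzvetkov, \emph{On the local well-posedness of the Benjamin--Ono equation in $H^s(\R)$}, Int. Math. Res. Not. (2003), no. 26, 1449--1464.

\bibitem{Kwon} S. Kwon, \emph{On the fifth-order KdV equation: local well-posedness and lack of uniform continuity of the solution map}, J. Differential Equations \textbf{245} (2008), 2627--2659.

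\bibitem{Mc} R. McConnell, \emph{Well-posedness for the non-integrable periodic fifth order KdV in Bourgain spaces}, arXiv:2307.11231.

\bibitem{MV} L. Molinet and S. Vento, \emph{Improvement of the energy method for strongly nonresonant dispersive equations and applications}, Anal. PDE \textbf{8} (2015), 1455--1495.

\bibitem{Ponce} G. Ponce, \emph{Lax pairs and higher order models for water waves}, J. Differential Equations \textbf{102} (1993), 360--381.

\end{thebibliography}

\end{document}
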